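\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Li}{\mathcal L^{\infty}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bt}{\mathbin{\overline\otimes}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\DHR}{DHR}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Irr}{Irr}
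\DeclareMathOperator{\Ad}{Ad}

\title{Uniqueness of fusion category symmetries and a characterization of fusion spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every realization of a unitary fusion category as symmetries of a quasi-local algebra over $\ZZ$ is, after stabilization, the tensor product of the ambient algebra with a stabilized anyon model. Two realizations of one category on one algebra are then related by a finite depth circuit. In particular, a fusion category acts on a tensor product of infinite-dimensional Hilbert spaces in exactly one way, which solves a problem of Bunner and Jones. We then show that a net of finite-dimensional algebras with at most exponential growth is stably a fusion spin chain if and only if it is weakly Haag dual, split and locally generated. Thus such a net is automatically rational and non-chiral, and its DHR category is a complete stable invariant. None of the four hypotheses can be removed.
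\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A fusion category symmetry of a 1+1D lattice system can be described by the inclusion $B\subseteq A$ of the symmetric observables into all observables \cite{EJ}. Before studying symmetric states or Hamiltonians, one would like to know how many such inclusions there are for a given category $\cC$. For finite groups acting on spin chains, the anomaly is the only invariant once ancillas with on-site symmetry are allowed \cite{SS,BDDO}. For general $\cC$, Bunner and Jones \cite{BJ} proved that all \emph{anyon chain} realizations become equivalent when an infinite-dimensional ancilla is added at each site. This operation is called stabilization. They also showed that stabilized anyon chains are isomorphic to the tensor product algebra $\Li$, and that fusion spin chains are stably classified by their Drinfeld centers.

These theorems compare models which are built from a fusion category to begin with, and \cite{BJ} leaves two questions about other systems. The first \cite[Problem 5.4]{BJ} is to count all realizations of $\cC$ on $\Li$. The second is to extend the classification of fusion spin chains to a general class of non-chiral quasi-local algebras. We answer both.

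\bigskip
\textbf{Main results.}
\medskip
\begin{enumerate}
\item After stabilization, any realization of $\cC$ on any quasi-local algebra splits into an anyon model and a system on which the symmetry acts trivially. The only invariant of the realization is the stable class of the ambient algebra.
\medskip
\item On $\Li$ there is exactly one realization of $\cC$ up to finite depth circuits, with no further ancillas.
\medskip
\item For nets with at most exponential growth, weak Haag duality, the split property and local generation characterize the fusion spin chains up to stable equivalence.
\end{enumerate}
\bigskip

The closest earlier result is due to Jones \cite[Theorem B]{J26}. He considers a simple, stable, split and weakly Haag dual algebra $B$ whose DHR category is the Hilb completion of a modular category. He proves that $B$ is a stabilized fusion spin chain if and only if it has a \emph{condensation representation}, and that in this case every symmetry inclusion $B\subseteq A$ is a stabilized anyon model. Our first result assumes neither splitness nor the existence of a special representation. It shows that the hypotheses of \cite{J26} always hold when $A=\Li$. It also covers ambient algebras which are not stably isomorphic to $\Li$, such as the discretized $(E_8)_1$ net \cite[Theorem C]{JST}, where those hypotheses cannot hold.

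For nets of finite-dimensional algebras, Hataishi, Jaklitsch, Jones and Yamashita \cite{HJJY} proved that the DHR category is a Drinfeld center. They assume, besides Haag duality, a finite index condition at a cut, local alignment, and generation by charge transporters. Our third result identifies the net itself, and makes no assumption about indices, sectors or representations of the quasi-local algebra. Its three conditions are the lattice versions of Haag duality, splitness and strong additivity for conformal nets. In that setting, complete rationality includes finiteness of the $\mu$-index as a further axiom \cite{KLM}. Here finiteness follows from exponential growth.

\subsection{Mathematical formulation}
We use the definitions of \cite{BJ}, recalled in Section \ref{sec:prelim}. The symbol $\cong$ denotes bounded spread isomorphism of quasi-local algebras or of inclusions, and $A^\infty=A\otimes\Li$ is the stabilization. We call $A$ \emph{locally properly infinite} if $A_I$ is properly infinite for all sufficiently long intervals $I$. Let $B_\cC\subseteq A_\cC$ be the stabilization of an anyon model with symmetry category $\cC$.

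\begin{thm}\label{thm:A}
Let $B\subseteq A$ be any realization of a unitary fusion category $\cC$.
\begin{enumerate}
\item $(B^\infty\subseteq A^\infty)\cong(A\otimes B_\cC\subseteq A\otimes A_\cC)$.
\item If $\widetilde B\subseteq A$ is another realization of $\cC$, a finite depth circuit of $A^\infty$ carries $B^\infty$ onto $\widetilde B^\infty$.
\end{enumerate}
If $A$ is locally properly infinite, both statements hold with the superscripts $\infty$ removed.
\end{thm}

Thus two realizations $B_1\subseteq A_1$ and $B_2\subseteq A_2$ of $\cC$ are stably equivalent if and only if $A_1^\infty\cong A_2^\infty$. The case of two anyon chains is \cite[Theorem 5.6]{BJ}. We do not attempt to classify ambient algebras with infinite-dimensional local algebras.

A quasi-local algebra $B$ has \emph{at most exponential growth} if $\dim B_I\le C^{|I|}$ for some $C$ and all $I$. This holds for fusion spin chains and for every subnet of $\bigotimes_\ZZ M_d(\mathbb C)$.

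\begin{thm}\label{thm:B}
Let $B$ have at most exponential growth. Then $B$ is stably equivalent to a fusion spin chain if and only if there is an $R\ge1$ such that the following hold for every nonempty interval $I$.
\begin{itemize}
\item[(HD)] Every element of $B$ commuting with $B_{I^c}$ lies in $B_{I^{+R}}$.
\item[(SP)] Every irreducible representation of $B_{I^{+R}}$ is faithful on $B_I$.
\item[(LG)] $B_I$ lies in the algebra generated by the $B_J$ with $J\subseteq I^{+R}$ and $|J|\le R$.
\end{itemize}
In this case $B^\infty\cong A(\cC,X)^\infty$ for a unitary fusion category $\cC$ with $\DHR(B)\simeq\cZ(\cC)$.
\end{thm}

Condition (SP) is the split property of the stabilization: it says that some type I factor lies between $B^\infty_I$ and $B^\infty_{I^{+R}}$.

The proof of Theorem \ref{thm:A} follows the model action strategy familiar from group actions on factors \cite{Oc}. We embed the anyon model in $A$ using DHR endomorphisms. It is then a tensor factor, and modularity forces its commutant to be symmetric. For Theorem \ref{thm:B}, the main step is a counting argument which turns exponential growth into an area law for $\dim B_I$. This gives a form of Ocneanu compactness \cite[Section 5.7]{JS} which needs neither periodicity nor commuting squares. We then recover the category from half-line bimodules, an idea also used in \cite{HJJY,J26}. Both proofs use the regrouping of strands introduced in \cite{BJ}.

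\section{Symmetry inclusions and stabilized chains}\label{sec:prelim}

\subsection{Quasi-local algebras}
A quasi-local algebra is a unital C*-algebra $A$ with von Neumann subalgebras $A_I$ with separable predual, indexed by the bounded intervals of $\ZZ$. We require that $A_\varnothing=\mathbb C$, that $A_I\subseteq A_J$ normally for $I\subseteq J$, that disjoint intervals give commuting algebras, and that $A^\loc:=\bigcup_IA_I$ is dense. For unbounded $S\subseteq\ZZ$, $A_S$ is the C*-algebra generated by the $A_I$ with $I\subseteq S$. We write $I^{+r}$ and $I^{-r}$ for $I$ with $r$ points added or removed at each end.

A \emph{bounded spread embedding} is an injective unital $*$-homomorphism which, for some fixed $r$, maps each $A_I$ normally into the algebra of $I^{+r}$. For a bounded spread isomorphism we require this of the inverse as well. Tensor products are formed locally, so that $(A\otimes N)_I=A_I\bt N_I$, and $\Li_I=\mathcal B(\ell^2(\mathbb N)^{\otimes I})$. A \emph{finite depth circuit} is a finite composite of automorphisms $\prod_i\Ad u_i$, with unitaries $u_i\in A_{J_i}$ and disjoint intervals $J_i$ of bounded length.

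A \emph{DHR bimodule} of $B$ is a correspondence which, for every sufficiently long $I$, has a finite projective basis commuting with $B_{I^c}$ \cite{J24}. We take its left action to be locally normal, as is automatic under the standing assumptions of \cite{BJ}. The dualizable objects form $\DHR_0(B)$. From the definition of a realization of $\cC$ in \cite{EJ,BJ} we use the following properties of $B\subseteq A$, where $B_I=B\cap A_I$.
\begin{enumerate}
\item For some $R$, every element of $A$ commuting with $B_{I^c}$ lies in $A_{I^{+R}}$.
\item There is a locally normal conditional expectation $E:A\to B$, and for every sufficiently long $I$ there is a finite set $\{b_k\}\subseteq A_I$ with $a=\sum_kb_kE(b_k^*a)$ for all $a\in A$.
\item $\DHR_0(B)$ is a fusion category, and ${}_BA_B$ is a Lagrangian Q-system in it with category of modules $\cC$.
\end{enumerate}
By (3), $\DHR_0(B)$ with its Q-system is equivalent to $\cZ(\cC)$ with its canonical Lagrangian algebra \cite{DMNO,EJ}.

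A fusion spin chain has local algebras $A(\cC,X)_I=\End_\cC(X^{\otimes I})$, where $\cC$ is an indecomposable unitary multi-fusion category and some tensor power of $X$ contains every simple object. It is an anyon chain if $\cC$ is Morita trivial. We quote the following.

\begin{thm}[{\cite[3.6, 4.1, 5.2, 5.3 and 5.5]{BJ}}]\label{thm:BJ}
A stabilized fusion spin chain $A(\cC,X)^\infty$ satisfies \textup{(HD)} and has DHR category $\Hilb(\cZ(\cC))$. Two such algebras are bounded spread isomorphic if and only if the centers are equivalent as unitary braided categories. Stabilized anyon chains are bounded spread isomorphic to $\Li$, and $B_\cC\subseteq A_\cC$ is a realization of $\cC$.
\end{thm}

\subsection{DHR endomorphisms}
An endomorphism of $B^\loc$ is \emph{localized in $I$} if it fixes $B_J$ pointwise for all $J$ disjoint from $I$. Intertwiners are always taken in $B^\loc$.

\begin{lem}\label{lem:endo}
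Let $B\subseteq A$ be either a realization of $\cC$ with $A$ locally properly infinite, or the stabilization of an arbitrary realization.
\begin{enumerate}
\item $B$ is locally properly infinite, and property \textup{(1)} holds for elements of $A^\loc$.
\item The monoidal opposite of the category $\DHR_0$ of the given realization is equivalent to a category $\cU$ of locally normal unital endomorphisms of $B^\loc$, with all intertwiners as morphisms. For some $\ell$, every object of $\cU$ has a unitarily equivalent copy localized in any given interval of length $\ell$.
\item There is a $v\in A^\loc$ with $E(vv^*)=1$ and $a=E(av^*)v$ for all $a\in A$. The endomorphism $\theta=E(v\,\cdot\,v^*)$ is the object of $\cU$ corresponding to ${}_BA_B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In the stabilized case proper infiniteness is clear. A local element commuting with the symmetric operators outside $I$ acts trivially on the ancillas outside $I$, and we apply the original property (1) to its matrix entries.

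In the other case, take a long interval $I$ and a basis $\{b_k\}\subseteq A_I$. Property (1) gives $E(A_I)\subseteq B_{I^{+R}}$, so $a\mapsto(E(b_k^*ab_l))_{k,l}$ is a $*$-homomorphism $A_I\to M_n(B_{I^{+R}})$. A tracial state $\tau$ on $B_{I^{+R}}$ would pull back to a bounded trace on $A_I$, which must vanish. But $1=\sum_kE(b_k)E(b_k)^*$, so $1\le\sum_k\tau(E(b_k^*b_k))$. Hence $B_{I^{+R}}$ has no tracial state and is properly infinite.

(2) Let $Y\ne0$ be a dualizable DHR bimodule, with a basis $\{\xi_k\}$ localized in a long interval $I$. Put $\pi(b)=(\langle\xi_k|b\xi_l\rangle)_{k,l}$ and $p=\pi(1)$. Then $\pi(b)=pb$ on $B_{I^c}$, and $\pi(B_J)\subseteq M_n(B_{J^{+R}})$ for $J\supseteq I$. Morphisms and changes of localized basis are matrices with local entries. In the stabilized case we tensor all these data with the identity of $\Li$. This creates no new intertwiners, since an intertwiner commutes with $\Li$.

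An isometry $\one\to\overline Y\boxtimes Y$ is a column $t$ over $B_{I^{+R}}$ with $t^*t=1$ and $tt^*\le1\otimes p$. So $p$ has full central support. It also commutes with a properly infinite algebra supported next to $I^{+R}$. Therefore $p$ is full and properly infinite in $M_n(B_{I^{+r}})$, with $r$ independent of $I$. Choose a row $s$ over $B_{I^{+r}}$ with $s^*s=p$ and $ss^*=1$. Then $\sum_k\xi_ks_k^*$ is a one-element basis, and $s\pi(\cdot)s^*$ is an endomorphism localized in $I^{+r}$. The relative tensor product becomes composition in the opposite order. One $\ell$ works for all objects, since there are finitely many simples and direct sums can be formed locally.

(3) Let $v^*$ be the one-element basis of ${}_BA_B$ given by this construction.
\end{proof}

Intertwiners between endomorphisms localized in $I$ lie in $B_{I^{+R}}$. The braiding of $\cU$ has the usual form
\begin{equation}\label{eq:braid}
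\varepsilon_{\sigma,\rho}=\rho(u)^*u\in\Hom(\sigma\rho,\rho\sigma).
\end{equation}
Here $\rho$ is localized in $I$, and $u:\sigma\to\sigma'$ is a unitary with $\sigma'$ localized in an interval $J$ such that $J^{+R}$ lies to the right of $I^{+R}$. As in \cite{LR}, the Q-system structure of $\theta$ is given by the isometry $w=E(v)\in\Hom(\id,\theta)$ and by $\mu=E(v^2v^*)\in\Hom(\theta,\theta^2)$. Lemma \ref{lem:endo}(3) gives
\begin{equation}\label{eq:v}
vb=\theta(b)v\quad(b\in B^\loc),\qquad v^2=\mu v,\qquad w^*v=1,\qquad v^*=w^*\mu^*v.
\end{equation}

The pair $(\cU,\theta)$ depends, up to unitary braided equivalence, only on $\cC$. We fix a unitary fusion category $\cD$ and a Lagrangian Q-system $L\in\cZ(\cD)$, depending only on $\cC$, with
\begin{equation}\label{eq:D}
(\cU,\theta)\simeq(\cZ(\cD),L).
\end{equation}
According to one's conventions, $\cD$ is $\cC$ or its monoidal opposite $\cC^{\mathrm{mp}}$. The distinction will not matter.

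\subsection{Regrouping strands}
By a \emph{Morita system} we mean a family $\cF=(\cF_{st})_{s,t\in S}$ of categories, with tensor products $\cF_{st}\times\cF_{tu}\to\cF_{su}$, whose restriction to any finite set of indices is an indecomposable unitary multi-fusion category. Let
\[
W_{st}=\bigoplus_{a\in\Irr(\cF_{st})}\ell^2(\mathbb N)\boxtimes a\ \in\Hilb(\cF_{st}),
\]
so that $W_{st}\otimes W_{tu}\cong W_{su}$. A sequence $(s_i)_{i\in\ZZ}$ in $S$ gives objects $W_I=\bigotimes_{i\in I}W_{s_{i-1}s_i}$ and a quasi-local algebra $F$ with $F_I=\End(W_I)$.

For $Z\in\cZ(\cF)$ with unitary half-braiding $e_Z(U):Z\otimes U\to U\otimes Z$, put $H(Z)_I=\Hom(Z\otimes W_I,W_I)$. Let $H(Z)$ be the algebraic colimit under the maps which add a strand $U$ on the right or left,
\begin{equation}\label{eq:connect}
f\mapsto f\otimes1_U,\qquad f\mapsto(1_U\otimes f)\circ(e_Z(U)\otimes1).
\end{equation}
Then $H(\one)=F^\loc$, and $H(Z)$ is an $F^\loc$-bimodule with the pairing $(f,g)\mapsto f\circ g^*\in F^\loc$. If $(L,w,\mu)$ is a commutative Q-system in $\cZ(\cF)$ with $w^*w=1$, the operations
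\begin{equation}\label{eq:ops}
f\cdot g=f\circ(1_L\otimes g)\circ(\mu\otimes1),\qquad
f^\star=(w^*\mu^*\otimes1)\circ(1_L\otimes f^*)
\end{equation}
make $H(L)$ the local part of a quasi-local algebra $G$. It contains $F$ via $a\mapsto a\circ(w^*\otimes1)$, with conditional expectation $E_G(f)=f\circ(w\otimes1)$.

The next lemma is the construction of \cite[Theorems 4.1 and 5.6]{BJ}, stated for arbitrary sequences and central objects.

\begin{lem}\label{lem:regroup}
For any two sequences $(s_i)$ and $(t_i)$ there are locally normal bijections between the corresponding spaces $H(Z)$, of spread at most one in both directions. They preserve all the operations above, and send unitary morphisms to unitary morphisms.
\end{lem}

\begin{proof}
Choose unitaries $W_{s_{i-1}s_i}\cong W_{s_{i-1}t_i}\otimes W_{t_is_i}$ and $W_{t_it_{i+1}}\cong W_{t_is_i}\otimes W_{s_it_{i+1}}$. Since $e_Z$ is natural and multiplicative, conjugation by these identifies both inductive systems with cofinal subsystems of the one for the interleaved sequence $\dots,s_{i-1},t_i,s_i,t_{i+1},\dots$.
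\end{proof}

When $\cF$ is a single fusion category $\cE$, we write $F_\cE$ for $F$. This is the stabilization of $A(\cE,X)$ for $X$ the sum of the simple objects. For the pair $(\cD,L)$ in \eqref{eq:D}, the inclusion $F_\cD\subseteq G$ is the stabilized algebra model of an anyon chain (\cite[Section 4]{JSW}, \cite[Section 5.2]{BJ}), written with the $L$ strand in the source. Hence $G\cong\Li$. Since $W\cong\ell^2(\mathbb N)\boxtimes W\cong W^{\otimes m}$, this inclusion is unchanged by stabilizing, or by grouping sites into blocks of a fixed length $m$. The same is true of every $F_\cE$.

\section{Splitting off the anyon model}

Until the proof of Theorem \ref{thm:A}, $B\subseteq A$ is as in Lemma \ref{lem:endo}, and $F=F_\cD\subseteq G$ is the model just described.

\subsection{Embeddings of tensor product algebras}

\begin{lem}\label{lem:factor}
Let $j:\Li\to A$ be a bounded spread embedding, and define a quasi-local algebra $N$ by $N_I=j(\Li)'\cap A_I$.
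\begin{enumerate}
\item The map $n\otimes g\mapsto nj(g)$ is a bounded spread isomorphism $N\otimes\Li\cong A$.
\item If $j_1,j_2$ are two such embeddings and $N_1,N_2$ are locally properly infinite, then $j_2=\alpha\circ j_1$ for a finite depth circuit $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $j$ have spread $r$. Since $j(\Li_I)$ is a type I factor, the map embeds $N_I\bt\Li_I$ normally in $A_{I^{+r}}$. Conversely, let $a\in A_I$ and let $e_{pq}$ be matrix units for $j(\Li_{I^{+r}})$. The entries $a_{pq}=\sum_ke_{kp}ae_{qk}$ lie in $A_{I^{+2r}}$ and commute with $j(\Li_{I^{+r}})$. They commute with the images of all other sites because $a$ and the matrix units do. So $a$ lies in the image of $N_{I^{+2r}}\bt\Li_{I^{+r}}$.

(2) First let $j,k$ be embeddings of spread $r$ with commuting ranges. The flip of $j(\Li_{\{x\}})$ and $k(\Li_{\{x\}})$ is implemented by a unitary in the type I factor they generate. This unitary is supported within distance $r$ of $x$ and commutes with the images of all other sites. Sorting these gates by $x$ modulo $2r+1$ gives a circuit taking $j$ to $k$.

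Now partition $\ZZ$ into long blocks $K$ of equal length. For $e=1,2$, choose normal unital embeddings $k_e:\Li_K\to(N_e)_K$ which send minimal projections to projections equivalent to $1$. On each block, $k_1$ and $k_2$ are conjugate by a unitary of $A_K$. So we can pass by circuits from $j_1$ to $k_1$, then to $k_2$, and then to $j_2$.
\end{proof}

\subsection{Embedding the model}

\begin{prop}\label{prop:embed}
There is a bounded spread embedding $j:G\to A$ with the following properties.
\begin{enumerate}
\item $E\circ j=j\circ E_G$. In particular $j(F)\subseteq B$.
\item For each simple $\sigma\in\cU$ and each interval $I$, there are copies $\sigma_-$ and $\sigma_+$ of $\sigma$, localized to the left and right of $I$, and a unitary $u\in\Hom(\sigma_-,\sigma_+)$ which lies in $j(F^\loc)$.
\end{enumerate}
\end{prop}

\begin{proof}
We first find the chain of $\cU$ inside $B$. Partition $\ZZ$ into consecutive blocks $K_i$ of length $\ell+2R$, with $\ell$ as in Lemma \ref{lem:endo} and large enough for proper infiniteness. Set
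\[
\rho_i=\sum_{k}s_{i,k}\,\sigma_{i,k}(\cdot)\,s_{i,k}^*.
\]
Here the $s_{i,k}\in B_{K_i^{-R}}$ are isometries whose ranges sum to $1$, and the $\sigma_{i,k}$ run infinitely often through representatives of $\Irr(\cU)$ localized in $K_i^{-R}$. The sum converges strongly in a local algebra at each local argument. Intertwiners between such sums are bounded matrices of intertwiners between their summands, and by local normality a composite of such sums is again one. So these endomorphisms realize $\Hilb(\cU)$, with $\rho_i\cong W$.

Write $\rho_J=\rho_i\cdots\rho_k$ and $K_J=K_i\cup\dots\cup K_k$ for $J=[i,k]$. Regard $\sigma\in\cU$ as a central object with half-braiding $\varepsilon_{\sigma,-}$. Then
\[
H^\cU(\sigma)_J=\Hom(\sigma\rho_J,\rho_J)\subseteq B^\loc .
\]
We claim that both maps \eqref{eq:connect} are inclusions of subsets of $B^\loc$. This is immediate for the first. For the second, take a unitary $u:\sigma\to\sigma'$ with $\sigma'$ localized in $K_i^{-R}$. If $f\in H^\cU(\sigma)_J$, then $fu^*\in\Hom(\sigma'\rho_J,\rho_J)\subseteq B_{K_J}$, so $\rho_{i-1}$ fixes $fu^*$. Formula \eqref{eq:braid} passes to the direct sum $\rho_{i-1}$, because $\sigma'$ fixes its defining isometries. Thus
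\[
\rho_{i-1}(f)\,\varepsilon_{\sigma,\rho_{i-1}}=\rho_{i-1}(fu^*)\,u=f,
\]
which proves the claim. On $H^\cU(\theta)$ the operations \eqref{eq:ops} read $f\cdot g=f\theta(g)\mu$ and $f^\star=w^*\mu^*\theta(f^*)$. By \eqref{eq:v}, $\kappa(f)=fv$ is a $*$-homomorphism into $A^\loc$ which is the identity on $H^\cU(\one)$. It is injective because $E(fvv^*)=f$, and $E(\kappa(f))=fw$. If $f\in H^\cU(\theta)_J$, then $fv$ commutes with $\rho_J(B^\loc)$, hence with $B_{K_J^c}$. So $fv\in A_{K_J^{+R}}$.

Next we find the chain of $\cD$ inside the chain of $\cU\simeq\cZ(\cD)$, using the Morita equivalence between $\cZ(\cD)$ and $\cD^{\mathrm{mp}}\boxtimes\cD$ \cite{Mu}. Let $\cF$ be the category of unitary $\cD$-bimodule endofunctors of $\cD\oplus(\cD\boxtimes\cD)$, where $\cD$ acts on the two outer sides of $\cD\boxtimes\cD$. Its diagonal corners are $\cZ(\cD)$, acting by left multiplication, and $\cD^{\mathrm{mp}}\boxtimes\cD$, acting on the inner sides. For $Z\in\cZ(\cD)$, right multiplication by $Z$ is a bimodule functor. It commutes with every bimodule functor through the right module structure of the latter. This defines a unitary tensor functor $\cZ(\cD)\to\cZ(\cF)$. Using $e_Z$ to convert right multiplication into left multiplication, we see that its component in the first corner is $Z$ with half-braiding the braiding of $\cZ(\cD)$. Its component in the second corner is $\one\boxtimes Z$ with half-braiding $1\boxtimes e_Z$.

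The object $W$ of $\cD^{\mathrm{mp}}\boxtimes\cD$ is the product of those of its factors. So $f\mapsto1\boxtimes f$ and Lemma \ref{lem:regroup} give maps
\[
H^{\cD}(Z)\longrightarrow H^{\cD^{\mathrm{mp}}\boxtimes\cD}(\one\boxtimes Z)\cong H^\cU(Z)\subseteq B^\loc
\]
which preserve all operations. Take $Z=L$ and compose with $\kappa$. After identifying site $i$ of the model with a block of $|K_i|$ sites, we obtain a bounded spread embedding $j$ satisfying (1).

For (2), let $\sigma$ correspond to $Z$. Since $Z\otimes W\cong W$, there is a unitary in $H^\cD(Z)_{\{i\}}$ for each $i$. Its image is a unitary $f_i\in\Hom(\sigma\rho_J,\rho_J)$, with $J=[i-1,i+1]$. Hence $\Ad f_i\circ\sigma$ is localized in $K_J$. The unitary $f_kf_i^*$ intertwines $\Ad f_i\circ\sigma$ with $\Ad f_k\circ\sigma$, and it lies in $j(F^\loc)$ because the pairing is preserved. Take $i$ far to the left and $k$ far to the right.
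\end{proof}

\subsection{The commutant is symmetric}

\begin{prop}\label{prop:comm}
Every $n\in A^\loc$ which commutes with $j(F)$ lies in $B$.
\end{prop}

\begin{proof}
Write $n=bv$ with $b\in B^\loc$. Let $I$ be an interval containing the $2R$-neighborhood of the supports of $b$ and $v$. For a simple $\sigma$, take $\sigma_\pm$ and $u$ from Proposition \ref{prop:embed}(2). Both $\sigma_\pm$ fix $b$, so $u$ commutes with $b$. From $u^*n=nu^*$ we get $u^*bv=b\theta(u)^*v$, and hence $u^*b=b\theta(u)^*$. Therefore
\[
b\,m_\sigma=b,\qquad m_\sigma:=\theta(u)^*u .
\]
By \eqref{eq:braid}, $m_\sigma=\varepsilon_{\sigma_-,\theta}$ and $\varepsilon_{\theta,\sigma_-}=1$. So $m_\sigma\in\End(\sigma_-\theta)$ is the double braiding.

Choose a conjugate $\overline\sigma_-$ localized to the left of $I$ and an isometry $r\in\Hom(\id,\overline\sigma_-\sigma_-)$. Then $\overline\sigma_-$ fixes $b$, and $r^*$ commutes with $b$. Applying the normalized partial trace $\phi_\sigma=r^*\overline\sigma_-(\cdot)r$ gives $b\,\phi_\sigma(m_\sigma)=b$.

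On a simple summand $Y$ of $\theta$, the operator $\phi_\sigma(m_\sigma)\in\End(\theta)$ is the scalar $\widetilde s_{\sigma,Y}/(d_\sigma d_Y)$, where $\widetilde s_{\sigma,Y}$ is the trace of the double braiding. Since $\cU$ is modular, $\sum_\sigma d_\sigma\widetilde s_{\sigma,Y}=\delta_{Y,\one}\dim\cU$ \cite[Section 3.1]{BK}. The unit occurs once in $\theta$, so
\[
\sum_{\sigma\in\Irr(\cU)}\frac{d_\sigma^2}{\dim\cU}\,\phi_\sigma(m_\sigma)=ww^* .
\]
Thus $b=bww^*$, and $n=bww^*v=bw\in B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $B\subseteq A$ be as in Lemma \ref{lem:endo}. Since $G\cong\Li$, Lemma \ref{lem:factor}(1) gives $A\cong N\otimes G$, and $N\subseteq B$ by Proposition \ref{prop:comm}. Hence $E(nj(g))=nj(E_G(g))$. By local normality, $E$ corresponds to $\id\otimes E_G$, so its range $B$ corresponds to $N\otimes F$. Therefore
\begin{equation}\label{eq:split}
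(B\subseteq A)\cong N\otimes(F\subseteq G)\cong N\otimes\Li\otimes(F\subseteq G)\cong A\otimes(F\subseteq G).
\end{equation}
Applied to $B_\cC\subseteq A_\cC\cong\Li$, this identifies $F\subseteq G$ with $B_\cC\subseteq A_\cC$. Since the model absorbs $\Li$, both versions of (1) follow.

For (2), apply \eqref{eq:split} to two realizations of $\cC$ on the same algebra. We get embeddings $j_1,j_2:G\to A$ whose commutants $N_1,N_2$ are isomorphic to $A$, hence locally properly infinite. The two symmetric subalgebras are $N_e\otimes j_e(F)$. Lemma \ref{lem:factor}(2) gives a circuit $\alpha$ with $\alpha j_1=j_2$. It carries $N_1$ onto $N_2$, and so carries the first subalgebra onto the second.
\end{proof}

\section{Recognizing fusion spin chains}

We now prove Theorem \ref{thm:B}. Until its final proof, $B$ has at most exponential growth and satisfies (HD), (SP) and (LG). By (SP), $B$ is a simple unital AF algebra. Fix any tracial state $\tau$ on $B$.

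Write $B_{a,b}=B_{(a,b]}$, which is $\mathbb C$ if $b\le a$. Put $D(I)=(\dim B_I)^{1/2}$ and $D_{a,b}=D((a,b])$, and fix $\lambda>0$ with $D(I)\le e^{\lambda|I|}$. The product of two subspaces means the linear span of the products of their elements.

\subsection{Two counting lemmas}

\begin{lem}\label{lem:trace}
Every nonzero unital $B_I$-module has dimension at least $D(I^{-R})$. If $I_1,I_2\subseteq I$ are disjoint, possibly empty, intervals and $p\in M_k(B_I)$ is a nonzero projection commuting with $B_{I_1}$ and $B_{I_2}$, then
\[
(\operatorname{Tr}\otimes\tau)(p)\ge\frac{D(I_1^{-R})\,D(I_2^{-R})}{D(I^{+R})}.
\]
\end{lem}

\begin{proof}
The first claim holds because $B_{I^{-R}}$ acts faithfully. Let $V$ be an irreducible $B_{I^{+R}}$-module, so that $\dim V\le D(I^{+R})$. By (SP), $pV^k$ is a nonzero $B_{I_1}\otimes B_{I_2}$-module, so its dimension is at least $D(I_1^{-R})D(I_2^{-R})$. On $B_{I^{+R}}$, $\tau$ is a convex combination of the normalized traces of such $V$.
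\end{proof}

Exponential growth does not directly bound the effect of adding a few sites to a long interval. It does bound this effect on average. Put
\[
\Delta_s(a,b)=\log D_{a-s,b+s}-\log D_{a+s,b-s}\ge0 .
\]
Call $y\in\ZZ$ \emph{$(s,n)$-good} if $\Delta_s(a,y)\le100\lambda s$ for at least $n/2$ integers $a\in[y-2n,y-n)$. In that case at least $n/(2R)$ of these integers are congruent modulo $R$.

\begin{lem}\label{lem:good}
If $n\ge s\ge1$, then more than half the points of any interval $Y$ with $|Y|\ge n$ are $(s,n)$-good.
\end{lem}

\begin{proof}
Sum $\Delta_s(a,y)$ over $y\in Y$ and $a\in[y-2n,y-n)$. The number $a+y$ takes at most $3|Y|$ values. The pairs with a given value have the form $(a_0-t,y_0+t)$ for $t$ in an interval. For them $\Delta_s=g(t+s)-g(t-s)$, where $g(t)=\log D_{a_0-t,y_0+t}$. Their contribution telescopes to at most $2s\cdot\lambda(2n+2s)\le8\lambda sn$. So the total is at most $24\lambda sn|Y|$. Each $y$ which is not good contributes more than $50\lambda sn$.
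\end{proof}

\subsection{An area law}

\begin{prop}\label{prop:product}
There is an $\ell\ge1$ such that
\begin{equation}\label{eq:P}
B_{a,c}\subseteq B_{b-\ell,c+\ell}\,B_{a-\ell,b+\ell}\qquad(a\le b\le c).
\end{equation}
\end{prop}

\begin{proof}
For $-\infty\le a\le b<\infty$, let $P_{a,b}$ be the algebra generated, without closure, by the $B_J$ with $J\subseteq(a,b]$ and $|J|\le R$. Then $B_{a+R,b-R}\subseteq P_{a,b}\subseteq B_{a,b}$ for finite $a$, and
\begin{equation}\label{eq:cover}
P_{a,c}=P_{a,y}\vee P_{x,c}\qquad\text{if }a\le x\text{ and }x+R\le y\le c.
\end{equation}
For $x\le y$, put $Q_{x,y}=P_{-\infty,x}'\cap P_{-\infty,y}$. By (HD),
\[
P_{x,y}\subseteq Q_{x,y}\subseteq B_{x-2R,y+R}.
\]

Choose constants in the following order. Let $s_1=4R$ and $K=e^{100\lambda s_1}$, and take an integer $n_1\ge2R(K^3+2)$. Let $s_2=3n_1+2R$ and $k_0=e^{2\lambda(3n_1+4R)}$, and take an integer $n_2\ge s_2$ with $n_2>2Rk_0e^{100\lambda s_2}$. By Lemma \ref{lem:good}, every interval of length $n_2$ contains a point $y$ which is both $(s_1,n_1)$-good and $(s_2,n_2)$-good. Fix such a $y$ and put $z=y+R$.

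\medskip\noindent
\emph{Step 1. If $y-3n_1\le x'\le x\le y$, the multiplication map $Q_{x,z}\otimes_{Q_{x,y}}Q_{x',y}\to Q_{x',z}$ is injective.}

The argument is modeled on the Jacobson density theorem. Let $\xi$ be a row whose entries form a linear basis of $Q_{x,z}$. Its length $k$ is at most $k_0$. Suppose $\xi\eta=0$ for a column $\eta$ over $Q_{x',y}$, and let $q\in M_k(Q_{x',y})$ be the support of $\eta\eta^*$. For $a\le x'-2R$, set
\[
q_a=\bigvee\{uqu^*: u\in P_{a,x}\text{ unitary}\}\ \in M_k(P_{-\infty,y}\cap B_{a,y+R}).
\]
These projections increase as $a$ decreases, and $q_a$ commutes with $P_{a,x}$. We have $q_a\eta=\eta$. We also have $\xi q_a=0$, because $\xi q=0$ and $\xi$ commutes with $P_{a,x}$.

The projection $q_{a-R}-q_a\in M_k(B_{a-R,y+R})$ commutes with $B_{a+R,x-R}$. If it is nonzero, Lemma \ref{lem:trace} bounds its trace below by
\[
D_{a+2R,x-2R}/D_{a-2R,y+2R}\ge e^{-\Delta_{s_2}(a,y)}.
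\]
As $a$ runs through a residue class modulo $R$, these traces sum to at most $k_0$. Since $y$ is $(s_2,n_2)$-good, the choice of $n_2$ forces $q_{a-R}=q_a$ for some $a<y-n_2\le x'-2R$. This projection commutes with $P_{a-R,x}$, and with $P_{-\infty,a}$ by locality. By \eqref{eq:cover} it lies in $M_k(Q_{x,y})$. So $\xi\otimes\eta=\xi\otimes q_a\eta=\xi q_a\otimes\eta=0$.

\medskip\noindent
\emph{Step 2. For some $x\in[y-2n_1,y-n_1)$ we have $Q_{x-R,z}=Q_{x,z}\,Q_{x-R,y}$.}

Let $Q\subseteq B$ be a finite-dimensional C*-subalgebra and $V\cong\bigoplus_ie_iQ$ a right module, with minimal projections $e_i$. Put $\delta(V)=\sum_i\tau(e_i)$. This is additive in $V$ and unchanged by induction to a larger subalgebra. Also $\delta(V)\le\dim V/m^2$ if all simple $Q$-modules have dimension at least $m$. Let $\delta_x$ be the value for $Q_{x,z}$ as a right $Q_{x,y}$-module. Lemma \ref{lem:trace} gives
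\[
\delta_x\le\big(D_{x-2R,y+2R}/D_{x+2R,y-2R}\big)^2\le e^{2\Delta_{s_1}(x,y)}.
\]
By Step 1, $\delta_x$ is nondecreasing as $x$ moves left in $[y-3n_1,y]$, and for $x\ge y-2n_1$,
\[
\delta_{x-R}-\delta_x=\delta(V_x),\qquad V_x=Q_{x-R,z}\big/\,Q_{x,z}Q_{x-R,y}.
\]
Now $V_x$ is a $Q_{x,z}$--$Q_{x-R,y}$ bimodule. If it is nonzero, some simple right module $eQ_{x-R,y}$ occurs in it with multiplicity at least $D_{x+2R,y-2R}$. Since $e\in B_{x-3R,y+R}$, we have $\tau(e)\ge1/D_{x-4R,y+2R}$. Hence $\delta(V_x)\ge e^{-\Delta_{s_1}(x,y)}$.

There are at least $K^3+2$ values of $x\in[y-2n_1,y-n_1)$, congruent modulo $R$, with $e^{\Delta_{s_1}(x,y)}\le K$. If $V_x\ne0$ for all of them, then the leftmost satisfies $\delta_x\ge(K^3+1)/K>K^2$. This contradicts the upper bound.

\medskip\noindent
\emph{Step 3. Extending the identity to long intervals.}

Take $x$ from Step 2, and let $a_0\le x-R$ and $c_0\ge z$. Put
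\[
T=P_{a_0,y}\vee Q_{x-R,y},\qquad \widetilde T=P_{a_0,x}\vee Q_{x-R,z}.
\]
By \eqref{eq:cover}, $\widetilde T$ contains $P_{a_0,z}$ and $T$. Step 2 gives $Q_{x,z}T=Q_{x-R,z}T$, so this space is stable under left multiplication by $Q_{x-R,z}$. It is also stable under left multiplication by $P_{a_0,x}$, which commutes with $Q_{x,z}$ and lies in $T$. Since it contains $1$, it equals $\widetilde T$.

Consequently $Q_{x,c_0}T=Q_{x,c_0}\widetilde T$ is stable under right multiplication by $P_{a_0,z}$. It is also stable under right multiplication by $P_{y,c_0}$, which commutes with $T$ and lies in $Q_{x,c_0}$. By \eqref{eq:cover} it contains $P_{a_0,c_0}$. Thus
\[
B_{a_0+R,c_0-R}\subseteq B_{x-2R,c_0+R}\,B_{a_0-2R,y+R}.
\]
Given $a\le b\le c$, choose $y\in(b-n_2,b]$, $a_0=\min(a,x)-R$ and $c_0=c+R$. This proves \eqref{eq:P} with $\ell=n_2+2n_1+3R$.
\end{proof}

\begin{cor}\label{cor:area}
For each $s\ge0$ there is a constant $C_s$ such that
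\[
D_{a-s,c+s}\le C_s\,D_{a+R,b-R}\,D_{b+R,c-R}\qquad(a\le b\le c).
\]
\end{cor}

\begin{proof}
Iterating \eqref{eq:P} gives $D(I)\le\prod_kD(I_k^{+4\ell})$ whenever $I$ is cut into at most five intervals $I_k$. Let $t=R+4\ell$, and cut $(a-s,c+s]$ so that $(a+t,b-t]$ and $(b+t,c-t]$ are among the pieces when they are nonempty. The remaining pieces have length bounded in terms of $s$ and $t$.
\end{proof}

\subsection{Half-line algebras}
Let $M$ be the weak closure of $B$ in the GNS representation of $\tau$. Let $M_{\le x}$ and $M_{>x}$ be the weak closures of the half-line algebras.

\begin{lem}\label{lem:compact}
For $x<y$, both $M_{\le x}'\cap M_{\le y}$ and $M_{>y}'\cap M_{>x}$ are contained in $B_{x-R,y+R}$.
\end{lem}

\begin{proof}
Let $h\in M_{\le x}'\cap M_{\le y}$. For $a\le x$, let $h_a$ be its trace-preserving conditional expectation onto $B_{a,y}$. Then $h_a$ commutes with $B_{a,x}$, and $\|h_a-h\|_2\to0$ as $a\to-\infty$. For $a'<a$, the difference $h_{a'}-h_a\in B_{a',y}$ commutes with both $B_{a',a}$ and $B_{a,x}$. By Lemma \ref{lem:trace} and Corollary \ref{cor:area}, every nonzero spectral projection of its absolute value has trace at least $1/C_s$, where $s=y-x+R$. Therefore
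\[
\|h_{a'}-h_a\|\le C_s^{1/2}\|h_{a'}-h_a\|_2 .
\]
So $h_a\to h$ in norm and $h\in B$. Now (HD) applies. The estimates used are invariant under reflection, so the second inclusion follows in the same way.
\end{proof}

Define $N_x=M_{>x}'\cap M$. If $h\in N_x$ and $a<x$, Lemma \ref{lem:compact} places the expectation of $h$ onto $M_{>a}$ in $B_{a-R,x+R}$. Letting $a\to-\infty$ gives $M_{\le x}\subseteq N_x\subseteq M_{\le x+R}$. Using the lemma again,
\begin{equation}\label{eq:sandwich}
B_{x,y}\subseteq N_x'\cap N_y\subseteq B_{x-R,y+2R}\qquad(x\le y).
\end{equation}
In particular each $N_x$ has finite-dimensional center. The center of $M$ lies in $N_0'\cap N_0\subseteq B$, so $M$ is a factor.

We use two standard facts about finite direct sums of finite factors (\cite[Chapter 3]{GHJ}, \cite{BCEGP}). First, Hilbert bimodules which are finitely generated on both sides form a rigid semisimple C*-2-category. Second, an inclusion $N\subseteq\widetilde N$ has a finite Pimsner--Popa basis if $L^2(\widetilde N)$ is a finitely generated Hilbert $N$-module.

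\begin{prop}\label{prop:system}
Let $\cF_{xy}$ be the category of finite direct sums of irreducible $N_x$--$N_y$ sub-bimodules of $L^2(M)$. Then $(\cF_{xy})_{x,y\in\ZZ}$ is a Morita system. If $y-x\ge2\ell$, the bimodule $X_{xy}={}_{N_x}L^2(N_y)_{N_y}$ contains every simple object of $\cF_{xy}$.
\end{prop}

\begin{proof}
For $z\ge y$, apply \eqref{eq:P} with $b=y-\ell$ and $c=z+R$, and let $a\to-\infty$. It shows that $L^2(N_z)$ lies in the closure of $B_{y-2\ell,z+R+\ell}\,N_y$. So $L^2(N_z)$ is finitely generated as a right $N_y$-module and, by taking adjoints, as a left one. The spaces $L^2(N_z)$ have dense union in $L^2(M)$, so each simple object of $\cF_{xy}$ embeds in one of them and is dualizable. The family contains the units, and the involution of $L^2(M)$ shows that it is closed under duals.

We check that it is closed under fusion over $N_y$. Let $z\ge y$, and let the row $\beta=(\beta_i)$ be a Pimsner--Popa basis of $N_z$ over $N_y$. Every vector of $L^2(N_z)\boxtimes_{N_y}L^2(M)$ has the form $\sum_i\beta_i\otimes\xi_i$. For $h\in M_{>y}$, define a bounded $N_z$--$M$ bimodule map into $L^2(M)$ by
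\[
T_h\Big(\sum_i\beta_i\otimes\xi_i\Big)=\sum_i\beta_ih\xi_i .
\]
Suppose that all $T_h$ vanish on this vector. Let $q$ be the projection onto the closed span of $M_{>y}\,\xi\,M$ in $L^2(M)^k$. It lies in $M_k(M)$ and commutes with $M_{>y}$, so $q\in M_k(N_y)$. Since $\beta q=0$ and $q\xi=\xi$, the vector is zero. Thus the $T_h$ separate vectors. Taking $z$ large, every irreducible summand of a product of simple objects has a nonzero map to $L^2(M)$, as required.

Now let $y-x\ge2\ell$. By \eqref{eq:P}, $M_{>x}N_y$ is dense in $L^2(M)$. Left multiplication by an element of $M_{>x}$ is an $N_x$--$N_y$ bimodule map $X_{xy}\to L^2(M)$. Hence $X_{xy}$ contains every simple object of $\cF_{xy}$.

For arbitrary $x,y$, take $a\le\min(x,y)-2\ell$. A simple $Y\in\cF_{xy}$ occurs in $\overline X_{ax}\boxtimes X_{ax}\boxtimes Y$, hence in $\overline X_{ax}\boxtimes X_{ay}$. So $\cF_{xy}$ has finitely many simples. Finally, the system is indecomposable because $pMq\ne0$ for all nonzero projections $p,q$ in the factor $M$.
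\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Assume the three conditions, and put $X_i=X_{2\ell(i-1),\,2\ell i}$. Multiplication identifies $X_i\boxtimes\dots\boxtimes X_k$ with $X_{2\ell(i-1),\,2\ell k}$. Thus
\[
\End(X_i\boxtimes\dots\boxtimes X_k)=N_{2\ell(i-1)}'\cap N_{2\ell k},
\]
and tensoring with identities corresponds to inclusion in $M$. By \eqref{eq:sandwich}, this chain is bounded spread isomorphic to $B$ with its sites grouped into blocks of length $2\ell$. By Proposition \ref{prop:system}, stabilization replaces $X_i$ by $W_{2\ell(i-1),\,2\ell i}$. Lemma \ref{lem:regroup} lets us replace the sequence $(2\ell i)$ by the constant sequence $0$. So $B^\infty$ is a stabilized fusion spin chain for $\cF_{00}$. By Theorem \ref{thm:BJ}, $B^\infty\cong F_\cC$ for any fusion corner $\cC$ of $\cF_{00}$.

Tensoring with $\Li$ is a fully faithful braided functor $\DHR(B)\to\DHR(B^\infty)\simeq\Hilb(\cZ(\cC))$, as in the proof of Lemma \ref{lem:endo}. By (HD), objects of $\DHR(B)$ have finite-dimensional endomorphism algebras, so the functor lands in $\cZ(\cC)$. Given $Z\in\cZ(\cF)\simeq\cZ(\cC)$, complete the colimit of the spaces $\Hom(X_I,Z\otimes X_I)$ to a correspondence of $B$, where $X_I=\boxtimes_{i\in I}X_i$. Since $X_i$ contains all simples, this correspondence has a finite basis in $\Hom(X_i,Z\otimes X_i)$ for each $i$. That basis is localized near the $i$th block by naturality of $e_Z$. The stabilization of this DHR bimodule is the adjoint of $H(Z)$, which by Lemma \ref{lem:regroup} is the bimodule of $F_\cC$ associated with $Z$. Hence $\DHR(B)\simeq\cZ(\cC)$.

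Conversely, suppose $B^\infty\cong F:=F_\cC$, where we may assume that $\cC$ is fusion. The algebra $F$ satisfies (HD). Every nonzero projection of $F_I$ has full central support in $F_{I^{+1}}$, since $Y\otimes W$ contains every simple for $Y\ne0$. For simple objects, Frobenius reciprocity factors any morphism $Y_1\otimes Y_2\otimes Y_3\to Y_1'\otimes Y_2'\otimes Y_3'$ as $(g\otimes1)\circ(1\otimes f)$ through $Y_1\otimes U\otimes Y_3'$, where $U=Y_2\otimes Y_3\otimes\overline{Y_3'}$. Since $U$ embeds in $W$, the space $F_{a,b+1}F_{b,c}$ is weak* dense in $F_{a,c}$ for $a\le b<c$, and so is its adjoint.

Thus $F$ satisfies (HD), the central support form of (SP), and the weak* closed forms of (LG) and \eqref{eq:P}. These pass to $B^\infty$ with larger constants. They then pass to $B$ by applying normal states to the ancillas. This direction uses only that the $B_I$ are finite-dimensional.
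\end{proof}

\section{Classification results}

\subsection{Realizations of a fusion category}

\begin{cor}
Every unitary fusion category has exactly one realization on $\Li$ up to finite depth circuits.
\end{cor}

\begin{proof}
Existence is part of Theorem \ref{thm:BJ}. Uniqueness is Theorem \ref{thm:A}(2), since $\Li$ is locally properly infinite.
\end{proof}

With finite-dimensional local algebras, the two main theorems together remove the ambient algebra from the classification.

\begin{cor}
All realizations $B\subseteq A$ of $\cC$ in which $A$ has at most exponential growth and satisfies \textup{(SP)} and \textup{(LG)} are stably equivalent to the anyon models of $\cC$.
\end{cor}

\begin{proof}
Property (1) of a realization gives (HD) for $A$. So $A^\infty\cong F_\cE$ for a fusion category $\cE$, by Theorem \ref{thm:B}. Theorem \ref{thm:A} gives $B^\infty\cong F_\cE\otimes F_\cD\cong F_{\cE\boxtimes\cD}$. Since $B$ also has at most exponential growth, Theorems \ref{thm:B} and \ref{thm:BJ} give $\DHR(B)\simeq\cZ(\cE\boxtimes\cD)$. Comparing global dimensions with \eqref{eq:D} shows that $\cE$ is trivial. Hence $A^\infty\cong\Li$, and Theorem \ref{thm:A}(1) applies.
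\end{proof}

\subsection{Boundary algebras}
The DHR category of a boundary algebra is interpreted as its bulk topological order. Theorems \ref{thm:B} and \ref{thm:BJ} give the following extension of \cite[Corollary 5.5]{BJ}.

\begin{cor}
Let $B_1,B_2$ have at most exponential growth and satisfy \textup{(HD)}, \textup{(SP)} and \textup{(LG)}. Then $B_1^\infty\cong B_2^\infty$ if and only if $\DHR(B_1)\simeq\DHR(B_2)$ as unitary braided categories. The categories which occur are exactly the Drinfeld centers of unitary fusion categories.
\end{cor}

\subsection{Independence of the hypotheses}
Each of the following four nets satisfies exactly three of the four hypotheses of Theorem \ref{thm:B}, and none is stably a fusion spin chain.

\begin{ex}[Failure of (HD)]
Take universal self-adjoint unitaries $u_k$, $k\ge0$, such that neighbors anticommute and all other pairs commute. Let $B_I$ be generated by the $u_k$ with $\{k,k+1\}\subseteq I$. Growth and (LG) are clear. Condition (SP) holds because an even number of consecutive generators generate a full matrix algebra. However, $u_0u_2\cdots u_{2k}$ commutes with every generator except $u_{2k+1}$, so (HD) fails.
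\end{ex}

\begin{ex}[Failure of (SP)]
Let $p_I\in M_2(\mathbb C)^{\otimes I}$ project onto $|1\cdots1\rangle$, and let $B_I$ be its commutant. The corresponding product state is a character of $B$, so (SP) fails. Condition (LG) holds because the moves $01\leftrightarrow00\leftrightarrow10$ connect all words containing a zero. The normalized trace of $p_J$ tends to zero as $J$ grows, so in the tracial representation $B_{I^c}$ is weakly dense in the full spin algebra of $I^c$. An element of $B$ commuting with it therefore lies in $M_2(\mathbb C)^{\otimes I}$. It commutes with $p_I$ because the product state is multiplicative on $B$. This proves (HD).
\end{ex}

\begin{ex}[Failure of growth, and failure of (LG)]
Let $\Sigma\subseteq\ZZ$ be unbounded in both directions, and write $\mathrm{LO}(S)$ for the space of linear orders on a set $S$. Define
\[
B_I=C(\mathrm{LO}(I\cap\Sigma))\rtimes\mathrm{Sym}(I\cap\Sigma)\cong M_{m!}(\mathbb C),\qquad m=|I\cap\Sigma|.
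\]
All local algebras are factors, so (SP) holds. For (HD), suppose $b\in B$ commutes with the group $\Gamma$ generated by the finitary permutations of the two half-lines of $\Sigma\setminus I$. The norms of its Fourier coefficients $f_g\in C(\mathrm{LO}(\Sigma))$ vanish at infinity and are constant on $\Gamma$-conjugacy classes. Hence $f_g=0$ unless $g\in\mathrm{Sym}(I\cap\Sigma)$, and then $f_g$ is $\Gamma$-invariant. The orders with a given restriction to $I\cap\Sigma$ contain a dense $\Gamma$-orbit, namely that of an order of type $\mathbb Q$ in which both half-lines are dense. So $f_g$ depends only on this restriction, and $b\in B_I$.

For $\Sigma=\ZZ$, the net is generated by the algebras of adjacent pairs, so only the growth condition fails. If it were stably a fusion spin chain, it would satisfy \eqref{eq:P}, by the last part of the proof of Theorem \ref{thm:B}. This would give $(2n)!\le((n+2\ell)!)^2$ for all $n$, which is false.

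For $\Sigma=\{k^3:k\in\ZZ\}$ we have $m=O(|I|^{1/3})$, so the growth is at most exponential. Now (LG) fails, because consecutive points of $\Sigma$ are arbitrarily far apart.
\end{ex}

\begin{thebibliography}{99}

\bibitem{EJ} D. E. Evans and C. Jones, \emph{An operator algebraic approach to fusion category symmetry on the lattice}, arXiv:2507.05185.

\bibitem{SS} S. Seifnashri and W. Shirley, \emph{Disentangling anomaly-free symmetries of quantum spin chains}, preprint (2025).

\bibitem{BDDO} A. Bols, W. De Roeck, M. De Wilde and B. de O. Carvalho, \emph{Classification of locality preserving symmetries on spin chains}, preprint (2025).

\bibitem{BJ} I. Bunner and C. Jones, \emph{Universal fusion category symmetries on tensor products of infinite-dimensional Hilbert spaces}, arXiv:2605.21327.

\bibitem{J26} C. Jones, \emph{The generalized Landau paradigm for quasi-local algebras}, arXiv:2612.31353.

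\bibitem{JST} C. Jones, N. Sopenko and R. Thorngren, \emph{Quantum cellular automata and invertible phases of matter}, arXiv:2608.26456.

\bibitem{HJJY} L. Hataishi, D. Jaklitsch, C. Jones and M. Yamashita, \emph{On the structure of DHR bimodules of abstract spin chains}, arXiv:2504.06094.

\bibitem{KLM} Y. Kawahigashi, R. Longo and M. M\"uger, \emph{Multi-interval subfactors and modularity of representations in conformal field theory}, Comm. Math. Phys. 219 (2001), 631--669.

\bibitem{Oc} A. Ocneanu, \emph{Actions of discrete amenable groups on von Neumann algebras}, Lecture Notes in Math. 1138, Springer, 1985.

\bibitem{JS} V. F. R. Jones and V. S. Sunder, \emph{Introduction to subfactors}, Cambridge University Press, 1997.

\bibitem{J24} C. Jones, \emph{DHR bimodules of quasi-local algebras and symmetric quantum cellular automata}, arXiv:2304.00068.

\bibitem{DMNO} A. Davydov, M. M\"uger, D. Nikshych and V. Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. 677 (2013), 135--177.

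\bibitem{LR} R. Longo and K.-H. Rehren, \emph{Nets of subfactors}, Rev. Math. Phys. 7 (1995), 567--597.

\bibitem{JSW} C. Jones, K. Schatz and D. J. Williamson, \emph{Quantum cellular automata and categorical dualities of spin chains}, arXiv:2410.08884.

\bibitem{Mu} M. M\"uger, \emph{From subfactors to categories and topology II}, J. Pure Appl. Algebra 180 (2003), 159--219.

\bibitem{BK} B. Bakalov and A. Kirillov, Jr., \emph{Lectures on tensor categories and modular functors}, Amer. Math. Soc., 2001.

\bibitem{GHJ} F. M. Goodman, P. de la Harpe and V. F. R. Jones, \emph{Coxeter graphs and towers of algebras}, Springer, 1989.

\bibitem{BCEGP} M. Bischoff, I. Charlesworth, S. Evington, L. Giorgetti and D. Penneys, \emph{Distortion for multifactor bimodules and representations of multifusion categories}, arXiv:2010.01067.

\end{thebibliography}

\end{document}
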